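\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\N{\mathbf{N}}
\def\Co{\mathscr{C}}
\def\Pe{\mathscr{P}}
\def\Ph{\mathbf{\Phi}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\dd{\textup{d}}

\begin{document}
\title[]{Are there other ways around Thomae's relations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhin and Viola conjectured in 1996 that two irrational $_3F_2(1)$-series
with integer parameters have a rational quotient only if they are linked by
one of Thomae's relations. Sato found counter-examples. Krattenthaler and
Rivoal placed these in polynomial families, and asked for a set of
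transformations generating all relations. We solve this problem for
polynomial families of arbitrary degree: each of them is a Thomae relation
followed by a two-term contiguous relation, and the latter are the solutions
of an explicit equation. We also prove that the conjecture of Rhin and Viola
is true for the rays of parameters used in their work on $\zeta(2)$. The
proofs combine residues on the moduli space $M_{0,5}$, a reflection formula
and a $p$-adic descent.
\end{abstract}

\maketitle

\section{Prelude: the problem and the results}

For $x=(h,i,j,k,l)$, let
$$
I(x)=\int_0^1\!\!\int_0^1U_x\,\frac{\dd X\,\dd Y}{1-XY},\qquad
U_x=\frac{X^h(1-X)^iY^k(1-Y)^j}{(1-XY)^{i+j-l}}.
$$
Up to Gamma factors, this is the general $_3F_2$-series with argument $1$.
Ten linear forms are attached to it:
$$
\Pe_1=\{h,i,j,k,l\},\qquad
\Pe_2=\{j+k-h,\ k+l-i,\ l+h-j,\ h+i-k,\ i+j-l\}.
$$
We call them simply the \emph{forms}, and we let $\Co\subset\Z^5$ be the
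cone where all ten are non-negative. For $x\in\N^5$, the number $I(x)$ lies
in $\Q+\Q\zeta(2)$, and it is irrational exactly when $x\in\Co$
\cite[Section~5]{kr}. Two points $x,x'\in\Co$ are \emph{related} if
$I(x)/I(x')\in\Q$.

Thomae's relations \cite{thomae} form a group $\Ph\simeq\mathfrak S_5$ of
linear symmetries of $\Co$ which leaves $I(x)/(h!\,i!\,j!\,k!\,l!)$
invariant. A dihedral subgroup $\mathbf T$ of order $10$ leaves $I(x)$
itself invariant. Rhin and Viola \cite{rv} obtained their irrationality
measure for $\zeta(2)$ by applying these groups to sequences $I(nx)$,
$n\to\infty$. They conjectured that related points always lie in one
$\Ph$-orbit, and points with equal integrals in one $\mathbf T$-orbit.

Both statements are false. Sato gave six counter-examples, and Krattenthaler
and Rivoal \cite{kr} extended them to infinite families, such as
\begin{align*}
I(2t-1,2t-1,t,2t-1,t)&=I(2t+1,2t-1,t,2t,t-1),\\
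I(t^2-1,t-1,t^2-t+1,t-1,0)&=(t-1)\,I(t^2-1,t,t^2-t-1,t,0).
\end{align*}
They derived the first from a transformation into a $_7F_6$-series and the
second from contiguous relations, and they posed the problem of finding a
generating set for all relations.

Although their origins differ, both identities are two-term
\emph{contiguous} relations: the two parameter vectors differ by a constant.
Our main result is that nothing else can happen in a polynomial family. In
Section~\ref{sec:det} we attach to each $m\in\Z^5$ an explicit rational
function $\Lambda(x,x+m)$ of $x$, which vanishes exactly when $x$ and $x+m$
are related.

\begin{theo}\label{th:main}
Let $x(t),x'(t)\in\Z[t]^5$ lie in $\Co$ for all large integers $t$. The
following are equivalent.
\begin{itemize}
\item[(a)] $x(t)$ and $x'(t)$ are related for a set of $t\in\N$ of positive
upper density.
\item[(b)] $x(t)$ and $x'(t)$ are related for all large $t$.
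\item[(c)] There are $\rho\in\Ph$ and a constant $m\in\Z^5$ such that,
identically in $t$,
$$x'(t)=\rho x(t)+m\qquad\text{and}\qquad\Lambda(\rho x(t),\rho x(t)+m)=0.$$
\end{itemize}
Assertion {\em(c)} also holds for polynomial vectors in several variables,
if they lie in $\Co$ and are related at all integer points of a translate of
a non-empty open convex cone.
\end{theo}

No assumption is made on the shape of the quotient $I(x(t))/I(x'(t))$. For
linear families, infinitely many coincidences are enough.

\begin{theo}\label{th:lines}
Let $D,D',y,y'\in\Z^5$. If $nD+y$ and $nD'+y'$ lie in $\Co$ and are related
for infinitely many $n\in\N$, then $D'\in\Ph D$.
\end{theo}

In particular, both parts of the conjecture hold for the sequences which
motivated it.

\begin{theo}\label{th:rays}
Let $x,x'\in\Co$.
\begin{itemize}
\item[(i)] If $I(nx)=I(nx')$ for infinitely many $n\in\N$, then
$x'\in\mathbf Tx$.
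\item[(ii)] If $I(nx)/I(nx')\in\Q$ for infinitely many $n\in\N$, then
$x'\in\Ph x$.
\end{itemize}
\end{theo}

Thus no special choice of $x$ gives the method of Rhin and Viola an
additional symmetry within this family of integrals.

Contiguous $_3F_2(1)$-series satisfy three-term relations, which are studied
systematically by Ebisu and Iwasaki \cite{ei}. That theory concerns a fixed
shift, whereas we must exclude shifts that grow with the parameters. We do
this in two steps.

\medskip
(1) Along a line, we continue the integrals to negative values of $n$. Their
oscillation there determines a trigonometric function from which, outside a
few degenerate cases, the direction can be read off
(Sections~\ref{sec:rec}--\ref{sec:lines}).

\medskip
(2) If $p$ is a large prime, the base $p$ digits of $x(t_0+pn)$ are
multiples of the Taylor coefficients of $x$ at $t_0$. We show that a
relation descends to the highest digit at which the two sides differ, and
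apply Theorem~\ref{th:lines} to that digit (Section~\ref{sec:main}).

\medskip
Isolated relations are not classified by these results; see
Section~\ref{sec:post}.

\section{Thomae's group and the approximations to $\zeta(2)$}

We use the facts recalled in \cite[Sections~2--5]{kr}. Put $c=i+j-l$, and
write $z!=\Gamma(z+1)$. Then
\begin{equation}\label{eq:3F2}
I(x)=\frac{h!\,i!\,j!\,k!}{(h+i+1)!\,(j+k+1)!}\;
{}_3F_2\!\left[\begin{matrix}h+1,\,k+1,\,c+1\\h+i+2,\,j+k+2\end{matrix};1\right],
\end{equation}
and it is classical that $I(x)/(h!\,i!\,j!\,k!\,l!)$ extends to an entire
function on $\C^5$. Define $u_1,\dots,u_5$ by
\begin{equation}\label{eq:u}
h=u_1+u_2,\quad j=u_2+u_3,\quad l=u_3+u_4,\quad i=u_4+u_5,\quad k=u_5+u_1,
\end{equation}
and let $S=u_1+\dots+u_5$. The ten forms are the sums $u_a+u_b$, $a<b$. The
five numbers $h+i,\,i+j,\dots,l+h$ are the $S-u_a$. Hence $\Ph$ consists of
all permutations of the $u_a$, and $\mathbf T$ of the rotations and
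reflections of the cyclic word $(u_1,\dots,u_5)$.

For $x\in\Co$, write $I(x)=A(x)\zeta(2)-B(x)$ with $A(x),B(x)\in\Q$. Then
\begin{equation}\label{eq:A}
A(x)=(-1)^{h+i+j+k+l}\sum_s\binom i{s-h}\binom j{s-k}\binom sc\neq0.
\end{equation}
We set
$$
\ep(x)=\frac{I(x)}{A(x)}=\zeta(2)-\frac{B(x)}{A(x)},\qquad
\langle x,x'\rangle=A(x)B(x')-A(x')B(x).
$$
So $x,x'$ are related if and only if $\ep(x)=\ep(x')$, that is,
$\langle x,x'\rangle=0$. Finally, let
$$
G(x)=\prod_{\ell\in\Pe_1}\ell(x)!\Big/\prod_{\ell\in\Pe_2}\ell(x)!\,.
$$
This quotient is balanced: the forms in $\Pe_1$ and in $\Pe_2$ have the same
sum.

\section{When are two integrals related?}\label{sec:det}

Blow up $\mathbf P^1\times\mathbf P^1$ at $(X,Y)=(1,1)$, $(0,\infty)$ and
$(\infty,0)$. The result is the moduli space $\overline M_{0,5}$, whose role
in this subject is explained in \cite{brown}. It is smooth over $\Z$. Its
boundary has normal crossings and consists of ten lines, which meet in
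fifteen \emph{corners}. We label the lines by the forms, $E$ denoting an
exceptional divisor:
$$
\begin{array}{c|c|c|c|c}
X=0&X=1&Y=1&Y=0&E_{1,1}\\
h&i&j&k&l\\ \hline
E_{0,\infty}&Y=\infty&X=\infty&E_{\infty,0}&XY=1\\
j+k-h&k+l-i&l+h-j&h+i-k&i+j-l
\end{array}
$$
Along the line $\ell$, the order of $U_x$ is $\ell(x)$ if $\ell\in\Pe_1$,
and $-\ell(x)$ if $\ell\in\Pe_2$. The differentials
$$
\omega=\frac{\dd X\wedge\dd Y}{1-XY},\qquad
\omega^*=\frac{\dd X\wedge\dd Y}{X(1-X)Y(1-Y)}
$$
have no zeros, and have simple poles along $\Pe_2$ and $\Pe_1$ respectively.

For each line $\ell$, fix a forgetful map
$w_\ell:\overline M_{0,5}\to\overline M_{0,4}=\mathbf P^1$ which is an
isomorphism on $\ell$. It sends the three lines meeting $\ell$ to
$0,1,\infty$. At a corner $\ell\cap\ell'$, compose $w_{\ell'}$ and $w_\ell$
with homographies permuting $0,1,\infty$, so that they vanish there. This
gives local coordinates $v,w$ over $\Z$, with $\ell=\{v=0\}$ and
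$\ell'=\{w=0\}$. Each of $X,Y,1-X,1-Y,1-XY$ is then a signed Laurent
monomial times a series in $1+(v,w)\Z[[v,w]]$. The same holds for $\omega$
and $\omega^*$ divided by $\dd v\wedge\dd w$.

Let $x'-x\in\Z^5$. After rescaling by two mutually inverse constants, we
have
$$
U_x\omega=v^\al w^\be\sum_{\mu,\nu\ge0}f_{\mu,\nu}v^\mu w^\nu\,
\frac{\dd v\wedge\dd w}{vw},\qquad
U_{x'}^{-1}\omega^*=\pm v^{-\al'}w^{-\be'}\sum_{\mu,\nu\ge0}
g_{\mu,\nu}v^\mu w^\nu\,\frac{\dd v\wedge\dd w}{vw}.
$$
Here $f_{0,0}=g_{0,0}=1$, the $f_{\mu,\nu}$ and $g_{\mu,\nu}$ are
integer-valued polynomials in $x$ and $x'$ respectively, and the sign
depends only on the corner and on $x'-x$. The exponents are
\begin{equation}\label{eq:exp}
(\al,\al')=\begin{cases}(\ell(x)+1,\ \ell(x'))&\text{if }\ell\in\Pe_1,\\
(-\ell(x),\ -\ell(x')-1)&\text{if }\ell\in\Pe_2,\end{cases}
\end{equation}
and likewise for $(\be,\be')$ and $\ell'$. With the same signs, and with
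empty sums equal to zero, define
\begin{equation}\label{eq:Lambda}
\Lambda(x,x')=\sum_{\text{corners}}\pm\sum_{\mu=0}^{\al'-\al}
\sum_{\nu=0}^{\be'-\be}
\frac{f_{\mu,\nu}\;g_{\al'-\al-\mu,\,\be'-\be-\nu}}{(\al+\mu)(\be+\nu)}.
\end{equation}
For fixed $x'-x$, this is a rational function of $x$. By \eqref{eq:exp}, no
denominator vanishes if $x,x'\in\Co$.

\begin{prop}\label{prop:det}
For $x,x'\in\Co$ we have $\langle x,x'\rangle=\pm G(x')\,\Lambda(x,x')$,
with a sign depending only on $x'$ modulo $2$.
\end{prop}

The function $\Lambda$ is a twisted intersection number in the sense of Cho
and Matsumoto \cite{cm,mat}; see \cite{miz} for logarithmic forms on
$M_{0,n}$. We prove directly the properties that we need.

\begin{proof}
First let $x\in\C^5$ be such that no form takes an integer value. Let
$\varphi$ and $\psi$ be algebraic $2$-forms on $M_{0,5}$ multiplied by $U_x$
and $U_x^{-1}$ respectively. At each corner write
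$\varphi=f\,\dd v\wedge\dd w$, and put
$$
[\varphi,\psi]=\sum_{\text{corners}}
\operatorname{Res}\big((\partial_v^{-1}\partial_w^{-1}f)\,\psi\big).
$$
The primitives are taken term by term, and $\operatorname{Res}$ is the
coefficient of $\dd v\wedge\dd w/(vw)$. The order of $v,w$ does not matter,
and $\Lambda(x,x')=[U_x\omega,U_{x'}^{-1}\omega^*]$.

We claim that $[\dd\eta,\psi]=0$ if $\eta/U_x$ is an algebraic $1$-form on
$M_{0,5}$. Near a line $\ell$ there is a unique function $\phi_\ell$, with
$\phi_\ell/U_x$ meromorphic, whose differential agrees with $\eta$ on the
fibres of $w_\ell$. If $\eta=\eta_1\dd v+\eta_2\dd w$ at the corner
$\ell\cap\ell'$, then $\phi_\ell=\partial_v^{-1}\eta_1$ and
$\phi_{\ell'}=\partial_w^{-1}\eta_2$, so that
$\partial_v^{-1}\partial_w^{-1}f=\phi_{\ell'}-\phi_\ell$. Therefore
$$
[\dd\eta,\psi]=-\sum_\ell\ \sum_{\text{corners on }\ell}
\operatorname{Res}(\phi_\ell\psi),
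$$
where the equation of $\ell$ is always the first coordinate. Each inner sum
vanishes by the residue theorem on $\ell$. This proves the claim.

The twisted cohomology group $H^2$ has dimension $2$, the Euler
characteristic of $M_{0,5}$ \cite{esv}. For $m\in\Z^5$, let $e_m\in H^2$ be
the class of $U_{x+m}\omega$. By the claim, $\Lambda(x+m,x+m')$ is a linear
function of $e_m$ for fixed $m'$. It vanishes for $m=m'$, since all sums in
\eqref{eq:Lambda} are then empty. For $\delta=(1,0,0,0,0)$, a single term
survives in each of
$$
\Lambda(x,x+\delta)=\frac{\pm1}{(h+1)(j+k-h)},\qquad
\Lambda(x+\delta,x)=\frac{\pm1}{(l+h-j+1)(h+i-k+1)}.
$$
So neither the classes nor the linear functions are zero, and
$\det(e_m,e_{m'})=C_{m'}\Lambda(x+m,x+m')$ with constants $C_{m'}\ne0$.
Antisymmetry of the determinant gives
$$
C_{m+\delta}/C_m=\pm G(x+m+\delta)/G(x+m),
$$
with a sign independent of $x$ and $m$. The other four unit vectors are
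treated in the same way, with the letters permuted cyclically. Hence $C_m$
is proportional to $\chi(m)G(x+m)$ for a character
$\chi:\Z^5\to\{\pm1\}$.

Regularised integration over the square is a linear function on $H^2$
sending $e_m$ to $I(x+m)$. Apply it to Cramer's relation between three
classes $e_{m_1},e_{m_2},e_{m_3}$ with $m_1,m_2,m_3\in\Co$, and let
$x\to0$. We find that $L(m,m')=\chi(m')G(m')\Lambda(m,m')$ is antisymmetric
on $\Co$, and that
$$
L(m_2,m_3)I(m_1)+L(m_3,m_1)I(m_2)+L(m_1,m_2)I(m_3)=0.
$$
As $\zeta(2)$ is irrational, the same relation holds between the vectors
$(A,B)$. Consequently, if $m_2,m_3$ are unrelated and
$L=\kappa\langle\ ,\ \rangle$ holds for the pair $(m_2,m_3)$, then it holds
for all pairs $(m_1,m_2)$ and $(m_1,m_3)$.

Take $m_2=0$ and $m_3=(1,0,0,1,0)$. Their integrals are $\zeta(2)$ and
$\zeta(2)-1$, and only the corner $X=Y=0$ contributes to $\Lambda$. This
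gives $\kappa=\pm1$. Every point of $\Co$ is unrelated to one of these two
points, so a second application covers all pairs.
\end{proof}

\begin{remark}
For Sato's relation $I(1,1,1,1,1)=I(3,1,1,2,0)$, only two corners occur in
\eqref{eq:Lambda}, both on $X=0$. With $w_h=Y$, they contribute $1/3$ and
$-1/3$.
\end{remark}

\section{Recurrences along a line}\label{sec:rec}

Let $x_n=nD+y$ lie in $\Co$ for large $n$, so that $D\in\Co$. Splitting $n$
by parity, we may assume that $D\in2\Co$. The signs in \eqref{eq:A} and
Proposition~\ref{prop:det} are then independent of $n$. We also assume
$D\ne0$. We call $D$ \emph{interior} if its ten forms are positive, and a
\emph{boundary} direction otherwise. The notation $f\doteq g$ means that
$f/g$ is a non-zero rational function.

On the open square,
$$
U_D=X^hY^k\Big(\frac{1-X}{1-XY}\Big)^i\Big(\frac{1-Y}{1-XY}\Big)^j(1-XY)^l<1.
$$
Hence $I(x_n)\to0$ and $\ep(x_n)\to0$, and $\ep(x_n)$ is not eventually
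constant. Proposition~\ref{prop:det} now gives
$$
W(n):=\langle x_n,x_{n+1}\rangle\doteq G(nD).
$$
It also shows that the recurrence
\begin{equation}\label{eq:rec}
f(n+2)=\frac{\langle x_n,x_{n+2}\rangle}{W(n)}\,f(n+1)-\frac{W(n+1)}{W(n)}\,f(n),
\end{equation}
satisfied by $A(x_n)$, $B(x_n)$ and $I(x_n)$, has coefficients in $\Q(n)$.

We write $I(z)=I(zD+y)$ for complex $z$. This function, the rational
functions and the balanced Gamma quotients are all holomorphic and
$O(|z|^CC^{\Re z})$ in a right half-plane, for some $C$. By Carlson's
theorem, a polynomial identity between such functions that holds at all
large integers holds identically. We use this without further comment.

\medskip\noindent\emph{Interior directions.}
Here $I(n+1)/I(n)\to\la_1:=\sup U_D\in(0,1/4]$, and $W(n+1)/W(n)$ has a
finite non-zero limit. So the coefficients of \eqref{eq:rec} are finite at
infinity, and $\la_1$ is a characteristic root. The other root satisfies
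$|\la_2|\ge1$, because $A(x_n)$ is a solution in non-zero integers.

The following fact is classical (see \cite{wl}).
\begin{itemize}
\item[(P)] There are series $\kappa_1,\kappa_2\in\C[[1/z]]$ with constant
terms $\la_1,\la_2$, such that, for every solution $f$ of \eqref{eq:rec} on
$z_0+\N$ or $z_0-\N$ which is not eventually zero, $f(z+1)/f(z)$ has the
asymptotic expansion $\kappa_1$ or $\kappa_2$.
\end{itemize}
Indeed, the ratio tends to $\la_1$ or $\la_2$ by Poincar\'e's theorem. Its
Riccati equation has a unique formal solution with that constant term. The
difference $e(z)$ between the ratio and a truncation tends to $0$ and
satisfies $e(z+1)=((\la_2/\la_1)^{\pm1}+o(1))e(z)+O(z^{-N})$, whence
$e(z)=O(z^{-N})$.

\medskip\noindent\emph{Boundary directions.}
Applying an element of $\Ph$ to the whole line does not change $\ep(x_n)$.
We may thus assume that the coordinates \eqref{eq:u} of $D$ satisfy
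\begin{equation}\label{eq:normal}
u_4=e,\qquad u_5=-e,\qquad 0\le e\le u_1\le u_2\le u_3 .
\end{equation}
Then $i(D)=0$. The sum \eqref{eq:A} has one term for $nD$ and a bounded
number of terms for $x_n$, so $A(x_n)\doteq A(nD)$ is a balanced Gamma
quotient up to a rational factor. Put
$$
H_D(n)=\frac{G(nD)}{A(nD)^2}
=\frac{\prod_{a\le3}((u_a+e)n)!\,((u_a-e)n)!}{\prod_{a<b\le3}((u_a+u_b)n)!}.
$$
Proposition~\ref{prop:det} gives
\begin{equation}\label{eq:bd}
\ep(x_n)-\ep(x_{n+1})\doteq H_D(n),\qquad
\ep(x_n)-\ep(nD)\in\Q(n)\,H_D(n).
\end{equation}

In both cases there is a complete asymptotic expansion
\begin{equation}\label{eq:asy}
\ep(x_n)\sim C\,\theta^nn^\sigma(1+c_1/n+c_2/n^2+\cdots),\qquad
C\ne0,\quad 0<\theta\le1,
\end{equation}
with $(\theta,\sigma)\ne(1,0)$. For interior $D$ it follows from (P), and
$\theta=\la_1/\la_2<1$. For boundary $D$ it follows by summing the first
relation in \eqref{eq:bd}.

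\begin{lem}\label{lem:all}
If two such lines satisfy $\ep(x_n)=\ep(x'_n)$ for infinitely many $n$, then
they do so for all large $n$.
\end{lem}

\begin{proof}
The two expansions \eqref{eq:asy} coincide, and both sequences are
eventually strictly monotone. The cross-ratio of
$\ep(x_n),\dots,\ep(x_{n+3})$ is
$$
\frac{\langle x_n,x_{n+1}\rangle\langle x_{n+2},x_{n+3}\rangle}
{\langle x_n,x_{n+2}\rangle\langle x_{n+1},x_{n+3}\rangle}.
$$
This is a rational function of $n$, and \eqref{eq:asy} determines its
expansion at infinity. It is therefore the same for both lines. So a single
homography maps $\ep(x_n)$ to $\ep(x'_n)$ for all large $n$. It has
infinitely many fixed points and is the identity.
\end{proof}

\section{A reflection formula}\label{sec:refl}

The next identity belongs to the product formulae of Darling and Bailey
\cite[\S10.3]{bailey}. Its trigonometric factor already occurs in Whipple's
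three-term relations \cite[\S3.7]{bailey}.

\begin{lem}\label{lem:refl}
Let $F(Z)=\sum c_tZ^t$ and $F^*(Z)=\sum c^*_tZ^t$ be the $_3F_2$-series with
parameters $(a_1,a_2,a_3;b_1,b_2)$ and $(1-a_1,1-a_2,1-a_3;2-b_1,2-b_2)$.
Let $M_\nu=\sum t^\nu c_t$ and $M_\nu^*=\sum t^\nu c_t^*$, continued
meromorphically in the parameters, and let $s=b_1+b_2-a_1-a_2-a_3$. For a
certain polynomial $\ga$ in the parameters,
$$
(s-1)M_1M_0^*-sM_0M_1^*+\ga M_0M_0^*=(b_1-1)(b_2-1)
\Big(1+\frac{\sin\pi a_1\sin\pi a_2\sin\pi a_3}
{\sin\pi s\,\sin\pi b_1\sin\pi b_2}\Big).
$$
\end{lem}

\begin{proof}
We may take the parameters generic. Put $\al(t)=\prod_\nu(t+a_\nu)$ and
$\be(t)=t(t+b_1-1)(t+b_2-1)$. Then $\be(t+1)c_{t+1}=\al(t)c_t$ and
$\be(-t-1)c^*_{t+1}=\al(-t-1)c^*_t$. With square brackets denoting divided
differences, it follows that, for $N\ge1$,
$$
\sum_{t+t'=N}c_tc^*_{t'}\,\be[t,-t']=\sum_{t+t'=N-1}c_tc^*_{t'}\,\al[t,-t'-1].
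$$
Moreover $\be[t,-t']-\al[t,-t'-1]=(s-1)t-st'+\ga$, which defines $\ga$.
Hence
\begin{equation}\label{eq:conc}
\sum_{t,t'}c_tc^*_{t'}Z^{t+t'}
\big((s-1)t-st'+\ga+(1-Z)\al[t,-t'-1]\big)=(b_1-1)(b_2-1).
\end{equation}
The left side is a bilinear differential expression in $F,F^*$.

Near $Z=1$ we have $F=f+(1-Z)^sg$ and $F^*=f^*+(1-Z)^{1-s}g^*$, with
$f,g,f^*,g^*$ holomorphic \cite{buh}. Here $f(1)=M_0$, $f'(1)=M_1$ and
$g(1)=\Gamma(-s)\Gamma(b_1)\Gamma(b_2)/\prod_\nu\Gamma(a_\nu)$, and
similarly for $F^*$. Take the coefficient of $(1-Z)^0$ in \eqref{eq:conc}.
The mixed products have non-integral exponents, and the pair $(f,f^*)$ gives
the left side of the lemma. Since $\al[t,-t'-1]$ has quadratic part
$t^2-tt'+t'^2$, the two singular parts contribute
$$
\big(3s(s-1)-2s(s-1)\big)g(1)g^*(1)=-(b_1-1)(b_2-1)
\frac{\sin\pi a_1\sin\pi a_2\sin\pi a_3}{\sin\pi s\,\sin\pi b_1\sin\pi b_2}.
\qedhere
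$$
\end{proof}

We return to a line as in Section~\ref{sec:rec}, and consider
$$
\Omega(z)=\frac{I(z)I(z+1)}{W(z)},\qquad\text{so that}\qquad
\Omega(n)=\frac{\ep(x_n)\,\ep(x_{n+1})}{\ep(x_n)-\ep(x_{n+1})}.
$$
This meromorphic function is determined by the numbers $\ep(x_n)$ for large
$n$. Call a non-zero $1$-periodic meromorphic function $\Psi$ a
\emph{profile} of the line if there are $C\ne0$ and $r\in\Z$ such that, for
all non-real $z_0$ outside a countable set,
$$
\Omega(z)\Omega(-z)\sim Cz^r\,\Psi(z_0)\qquad(z\to\infty\text{ in }z_0-\N).
$$
A profile is unique up to a constant factor. Set
\begin{align}
K(x)&=\sin\pi l\,\sin\pi(h+i)\sin\pi(j+k)+\sin\pi h\,\sin\pi k\,\sin\pi c
\label{eq:K1}\\
&=\tfrac14\Big(\sum_{a=1}^5\sin2\pi u_a-\sin2\pi S\Big).\label{eq:K2}
\end{align}

\begin{prop}\label{prop:profile}
If $D$ is interior, the line has the profile
$$
\Psi_D(z)=K(zD)^2\Big/\prod_{\ell\in\Pe_1\cup\Pe_2}\sin\pi\ell(D)z,
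$$
which has a pole of order $4$ at $0$. If $D$ is a boundary direction and
$\theta<1$, the line has a profile with a pole of order at most $3$ at $0$.
\end{prop}

\begin{proof}
Let $D$ be interior. By Cramer's rule and Proposition~\ref{prop:det}, each
function $I(zD+y+m)$, $m\in\Z^5$, is a $\Q(z)$-linear combination of $I(z)$
and $I(z+1)$. Apply Lemma~\ref{lem:refl} to the series \eqref{eq:3F2} with
$x=zD+y$. The series $F^*$ corresponds to $-x-(1,1,1,1,1)$. Using Euler's
reflection formula for the Gamma factors, we obtain rational functions
$R_{\mu,\nu}$ with
\begin{equation}\label{eq:bil}
\sum_{\mu,\nu\in\{0,1\}}R_{\mu,\nu}(z)\,I(z+\mu)\,I(-z+\nu)
=\Theta(z):=\frac{K(zD)}{\prod_{\ell\in\Pe_1}\sin\pi\ell(D)z}.
\end{equation}
The function $\Theta$ is $1$-periodic. Let $z\to\infty$ in $z_0-\N$, where
$z_0$ is non-real and $\Theta(z_0)\ne0$. By \eqref{eq:bil}, neither $I(z)$
nor $I(-z)$ is eventually zero, so (P) applies to both. The integral shows
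that $I(-z)=O(\la_1^{|z|})$, so its expansion is $\kappa_1$. If that of
$I(z)$ were $\kappa_2$, the left side of \eqref{eq:bil} would tend to $0$.
So it is $\kappa_1$ too, and $I(z)I(-z)$ has at most polynomial growth.

It now follows from \eqref{eq:bil} that the formal Laurent series
$\sum R_{\mu,\nu}(z)\kappa_1(z)^\mu\kappa_1(-z)^\nu$ is not zero. It does
not depend on $z_0$. Hence $I(z)I(-z)\sim Cz^r\Theta(z_0)$, with $C,r$
independent of $z_0$. Since
$$
W(z)W(-z)\doteq\prod_{\ell\in\Pe_2}\sin\pi\ell(D)z\Big/
\prod_{\ell\in\Pe_1}\sin\pi\ell(D)z,
$$
the function $\Psi_D$ is a profile. By \eqref{eq:K1}, $K(zD)$ vanishes to
order exactly $3$ at $0$.

Now let $D$ be a boundary direction with $\theta<1$. Interpolate $A(x_n)$ by
its Gamma quotient and rational factor, and put $\ep(z)=I(z)/A(z)$. Then
$\Delta(z)=\ep(z)-\ep(z+1)\doteq H_D(z)$ satisfies
$\Delta(z+1)/\Delta(z)\to\theta$, and $\ep(z)\to0$ along $z_0+\N$. Summation
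gives $\ep(z)\sim\Delta(z)/(1-\theta)$ along both $z_0+\N$ and $z_0-\N$. So
$\Omega(z)\Omega(-z)$ is asymptotic to a constant times
$\Delta(z)\Delta(-z)$. A profile is therefore
$$
\prod_{a<b\le3}\sin\pi(u_a+u_b)z\Big/\prod_{a\le3,\,\pm}\sin\pi(u_a\pm e)z,
$$
where identically zero factors are omitted. At least as many are omitted
from the denominator as from the numerator.
\end{proof}

\section{Proof of Theorem~\ref{th:lines}}\label{sec:lines}

We may assume that $D,D'\in2\Co$. The numbers $\ep$ are non-zero and tend to
$0$ along every non-constant line, so $D=0$ if and only if $D'=0$. Assume
that neither is zero. By Lemma~\ref{lem:all}, $\ep(x_n)=\ep(x'_n)$ for all
large $n$. The two lines thus have the same $\theta$ and the same $\Omega$.
By Proposition~\ref{prop:profile}, $D$ and $D'$ are both interior or both
boundary directions. Below, $u_a$ and $u'_a$ are their coordinates.

\subsection*{Interior directions}
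Order the coordinates so that $u_1\le\dots\le u_5$, and put
$$
P(q)=1-\sum_aq^{S-u_a}+\sum_aq^{S+u_a}-q^{2S},\qquad
Q(q)=\prod_{a<b}(1-q^{u_a+u_b}).
$$
Do the same for $D'$, a prime here never denoting a derivative. The smallest
positive exponent in $P$ is $F=S-u_5$, and the next one, counted with
multiplicity, is $S-u_4$. More precisely:
\begin{itemize}
\item[($*$)] the four exponents $S-u_2,\dots,S-u_5$ are positive and smaller
than every $S+u_a$.
\end{itemize}
The profiles $\Psi_D,\Psi_{D'}$ are proportional. With
$q=\exp(2\pi\sqrt{-1}\,z)$, formula \eqref{eq:K2} turns this into
$$
P^2/Q=P'^2/Q',
$$
the normalisation being fixed by the value at $q=0$.

If $Q=Q'$, then $P=P'$. Hence $S=S'$, and $\sum_a(q^{u_a}-q^{-u_a})$ is the
same for $D$ and $D'$. As $u_a+u_b\ne0$ for $a\ne b$, this sum determines
the $u_a$, and we are done.

Suppose that $Q\ne Q'$. Let $m$ be the least integer that occurs with
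different multiplicities among the forms of $D$ and of $D'$, say more often
for $D$. Comparing coefficients, we see that the difference of the
multiplicities is an even number $2\nu>0$, and that
$$
P'=P+\nu q^m+O(q^{m+1}).
$$
By ($*$) for $P'$, we must have $F\le m$. The six sums $u_a+u_b$ with
$a<b\le4$ are less than $F$. So $m=u_a+u_5$ for at least two indices $a$,
one of which is at most $3$. This gives $m<S-u_4$, whence
$$
P'=1-q^F+\nu q^m+O(q^{m+1}).
$$
By ($*$) again, the coefficient of $q^m$ cannot be positive. Therefore
$F=m$, $\nu=1$ and $F'>m$.

Next, $K(D/F)\ne0$. Indeed, by symmetry we may evaluate \eqref{eq:K1} at a
point of $\Ph D$ where $h+i=F$. The first product then vanishes, and the
second does not, because $0<h,k,c<h+i$. So the order of the pole of $\Psi_D$
at $1/m$ is the number of forms of $D$ divisible by $m$. It follows that
$D'$ has at least as many forms divisible by $m$ as $D$. It has two fewer
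equal to $m$, so \emph{at least two forms of $D'$ are $\ge2m$}.

On the other hand, the six sums $u_a+u_b$, $a<b\le4$, are less than $m$ and
have total $3m$. They occur among the forms of $D'$, for six distinct pairs
of indices. These cannot all lie in $\{1,2,3,4\}$, since $3F'>3m$, and they
cannot all contain $1$. Thus $u'_1+u'_5<m$ and $u'_2+u'_3<m$, so that
$$
u'_3+u'_5<(u'_1+u'_5)+(u'_2+u'_3)<2m .
$$
Only the form $u'_4+u'_5$ can then be $\ge2m$, a contradiction.

\subsection*{Boundary directions}
Normalise both lines as in \eqref{eq:normal}. By \eqref{eq:bd},
$H_D\doteq H_{D'}$. Consider $H_D(z)H_D(-z)$, and recall that the
polynomials $1-q^m$, $m\ge1$, are multiplicatively independent. We see that
$$
N(q)=\sum_{a\le3}(q^{u_a+e}+q^{u_a-e})-\sum_{a<b\le3}q^{u_a+u_b}
$$
and its analogue $N'$ differ by a constant. As $N(1)=N'(1)=3$, they are
equal. Note that $N(0)=0$ if and only if $u_1>e$.

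\medskip\noindent\emph{Case $u_1>e$.}
The lowest exponent $u_1-e$ and the two highest exponents $u_1+u_3$,
$u_2+u_3$ cannot cancel in $N$. Hence
$(e',u'_1,u'_2,u'_3)=(e+\tau,u_1+\tau,u_2+\tau,u_3-\tau)$ for some $\tau$,
and
$$
0=N'-N=(q^{2\tau}-1)\big(q^{u_1+e}+q^{u_2+e}-q^{u_1+u_2}-q^{u_3-e-2\tau}\big).
$$
The term $q^{u_1+u_2}$ does not cancel, so $\tau=0$.

\medskip\noindent\emph{Case $u_1=e$.}
Put $\al=2e$, $\be=u_2-e$ and $\ga=u_3-e$. Then $D=(h,0,j,0,l)$ with
$$
h=\al+\be,\qquad j=\al+\be+\ga,\qquad l=\al+\ga,\qquad
N=1+q^\al+q^\be+q^\ga-q^{\al+\be+\ga}.
$$
The group $\mathbf T$ allows us to exchange $\be$ and $\ga$, but $N$ is
symmetric in all three. So a finer invariant is needed. We have
$\ep(nD)=H_D(n)\,J(n\al,n\be,n\ga)$, where
$$
J(\al,\be,\ga)=I(h,0,j,0,l)=\sum_{t\ge0}\frac{(\be+1)_t}{(j+1)_{t+1}\,(h+1+t)}
=J(\al,\ga,\be).
$$
By \eqref{eq:bd}, the difference between $J_1(z)=J(\al z,\be z,\ga z)$ and
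$J_2(z)=J(\al'z,\be'z,\ga'z)$ is a rational function. Their principal parts
therefore agree far to the left.

If only one of $\al,\be,\ga$ is non-zero, then $N=3$, and the same is true
for $D'$. Direct integration gives
$$
J(0,z,0)=\sum_{t\ge0}\frac1{(z+1+t)^2},\qquad
J(z,0,0)=-2\int_0^1\frac{w^z\log w}{1+w}\,\dd w
=\sum_{t\ge0}\frac{2(-1)^t}{(z+1+t)^2}.
$$
The positions and signs of the poles show that $D'\in\Ph D$.

Otherwise $N$ determines the multiset $\{\al,\be,\ga\}$, and it remains to
prove that $\al=\al'$. If not, we may assume that
$(\al',\be',\ga')=(\be,\al,\ga)$ with $\al>\be$. As a function of three
complex variables, $J$ has at most simple poles along the hyperplanes where
$h$, $j$ or $l$ is a negative integer, and no others. By the series and
analytic continuation, its residue along $h=-1-t$ is
$$
R_t(\be,\ga)=(\be+1)_t/(\ga-t)_{t+1},
$$
and its residue along $l=-1-t$ is $R_t(\ga,\be)$. Take $z\in1/l+\Z$ far to
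the left, and write $lz=-1-t$. There are three possibilities.

\begin{itemize}
\item $\be>0$ and $\be\ne\ga$. Then $hz$, $jz$, $\be z$ and $(\be+\ga)z$ are
not integers, and $\ga z$ is zero or not an integer. So $J_2$ is regular at
$z$, while $J_1$ has a pole since $R_t(\ga z,\be z)\ne0$.
\item $\be=\ga>0$. Then $h=l$, and $jz$, $\be z$, $2\be z$ are not integers.
The residue of $J_1$ is $2R_t(\be z,\be z)/l\ne0$. That of $J_2$ is
$R_t(\al z,\be z)/l=(-1)^tR_t(\be z,\be z)/l$.
\item $\be=0<\ga$. Then $j=l$, and $\al z$, $\ga z$ are not integers. The
function $J_1$ has a double pole, because $R_t(\ga z,\cdot)$ has a pole at
$0$. The pole of $J_2$ is at most simple.
\end{itemize}
Each case gives a contradiction, and Theorem~\ref{th:lines} is proved.\qed

\section{Proof of Theorem~\ref{th:rays}}

Part (ii) is the case $y=y'=0$ of Theorem~\ref{th:lines}. In part (i) we
therefore have $x'\in\Ph x$. So $\prod_{\ell\in\Pe_1}\ell(nx)!$ and
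$\prod_{\ell\in\Pe_1}\ell(nx')!$ are equal for infinitely many $n$. After
cancelling common factorials, the largest prime factors show that $x$ and
$x'$ have the same entries up to order.

By \eqref{eq:u}, it remains to prove the following: if two cyclic
arrangements of the same five real numbers have the same multiset of sums of
neighbours, then they differ by a rotation or a reflection. Up to these
symmetries, the first is $(a,b,c,d,e)$ and the second is either the same or
one of three others.

For $(a,c,b,d,e)$, the hypothesis is $\{a+b,c+d\}=\{a+c,b+d\}$. So $b=c$ or
$a=d$, and the assertion holds.

For $(a,b,e,c,d)$, translate so that $e=0$. The hypothesis is
$\{b+c,a,d\}=\{b,c,a+d\}$. The elementary symmetric functions give $ad=bc$
and $ad(b+c)=bc(a+d)$. So $\{a,d\}=\{b,c\}$ or $ad=bc=0$, and in each case
the two cyclic words agree up to reflection.

For $(a,c,e,b,d)$, each value among the ten pairwise sums must have even
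multiplicity. The least and greatest sums then force four of the five
numbers to be equal, and the assertion is clear.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Let $p$ be an odd prime. A \emph{digit} is a point of $\Co$ whose ten forms
are all less than $p/2$. We first need congruences of the kind which Gessel
\cite{gessel} proved for the Ap\'ery numbers.

\begin{lem}\label{lem:lucas}
If $x=\sum_{e=0}^dp^ex_e$ with digits $x_e$, then, modulo $p$,
$$
A(x)\equiv\prod_{e\le d}A(x_e),\qquad
p^{2d}B(x)\equiv B(x_d)\prod_{e<d}A(x_e).
$$
\end{lem}

\begin{proof}
Write $X^h(1-X)^i=\sum a_sX^s$ and $Y^k(1-Y)^j=\sum b_sY^s$. Expanding
$(1-XY)^{-c-1}$, we get
$$
I(x)=\sum_{t\ge1}\binom{t+c-1}c\Big(\sum_s\frac{a_s}{t+s}\Big)
\Big(\sum_s\frac{b_s}{t+s}\Big).
$$
The summand is $O(t^{-2})$. It equals
$\sum_s\big(A_s/(t+s)^2+B_s/(t+s)\big)$, where $A_s=(-1)^ca_sb_s\binom sc$
and
$$
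(-1)^cB_s=a_sb_s\sum_{r=1}^c\frac{(-1)^r}r\binom s{c-r}
+\binom sc\sum_{s'\ne s}\frac{a_sb_{s'}+a_{s'}b_s}{s'-s}.
$$
Thus $A(x)=\sum_sA_s$ and $B(x)=\sum_s(A_sH^{(2)}_s+B_sH^{(1)}_s)$, with
$H^{(\nu)}_s=\sum_{r=1}^sr^{-\nu}$.

All the indices are less than $p^{d+1}$. Let $s_0,\dots,s_d$ be the base $p$
digits of $s$. Then $p^{\nu d}H_s^{(\nu)}\equiv H^{(\nu)}_{s_d}$. By Lucas'
theorem, $a_s$, $b_s$ and the binomial coefficients factor over the digits
modulo $p$. In $p^dB_s$, only the terms with $p^d\mid r$ or $p^d\mid s'-s$
survive. Hence
$$
A_s(x)\equiv\prod_{e\le d}A_{s_e}(x_e),\qquad
p^dB_s(x)\equiv B_{s_d}(x_d)\prod_{e<d}A_{s_e}(x_e),
$$
and it remains to sum over $s$.
\end{proof}

This lemma detects only the leading digit, where the two sides of a relation
may well agree. Proposition~\ref{prop:det} lets us remove any common leading
digits.

\begin{prop}\label{prop:descent}
Let $x=\sum_{e=0}^dp^ex_e$ and $x'=\sum_{e=0}^dp^ex'_e$ with digits
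$x_e,x'_e$, and let $y\in p^{d+1}\Co$. If $x+y$ and $x'+y$ are related, then
\begin{equation}\label{eq:descent}
\langle x_d,x'_d\rangle\prod_{e<d}A(x_e)A(x'_e)\equiv0\pmod p .
\end{equation}
\end{prop}

\begin{proof}
Compare the sums \eqref{eq:Lambda} for $\Lambda(x,x')$ and
$\Lambda(x+y,x'+y)$. They have the same signs and the same ranges, and all
indices are less than $p^{d+1}$. Adding $y$ multiplies each of the series
$\sum f_{\mu,\nu}v^\mu w^\nu$ and $\sum g_{\mu,\nu}v^\mu w^\nu$ by the
$p^{d+1}$-th power of an element of $1+(v,w)\Z[[v,w]]$. So the coefficients
that occur are unchanged modulo $p$.

Each denominator $\al+\mu$ or $\be+\nu$ in $\Lambda(x,x')$ is a non-zero
integer of absolute value less than $p^{d+1}$, and it changes by a multiple
of $p^{d+1}$. So $p^d/(\al+\mu)$ and $p^d/(\be+\nu)$ are $p$-integral and
unchanged modulo $p$. Therefore
$$
p^{2d}\Lambda(x,x')\equiv p^{2d}\Lambda(x+y,x'+y)=0\pmod p .
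$$
By Legendre's formula, $\ell(x')!$ has $p$-adic valuation
$\sum_e\ell(x'_e)(p^e-1)/(p-1)$. Since $G$ is balanced, $G(x')$ is a
$p$-adic unit. Thus $p^{2d}\langle x,x'\rangle\equiv0$, and
Lemma~\ref{lem:lucas} gives \eqref{eq:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{th:main}}]
Proposition~\ref{prop:det} shows that (c) implies (b), and (b) implies (a).
Assume (a), and let $\mathscr E$ be the set of $t$ for which the relation
holds. Replacing $x$ by some $\rho x$, we may assume that $x'-x$ has the
least degree among the vectors $x'-\rho x$. If it is a constant $m$, the
rational function $\Lambda(x(t),x(t)+m)$ has infinitely many zeros, and (c)
follows. Suppose that its degree is $d\ge1$.

Let $x^{[e]}$ denote the $e$-th derivative divided by $e!$. By minimality,
none of the polynomial vectors $x'^{[d]}-\rho x^{[d]}$ is zero. Also, every
form of $x(t)$ or $x'(t)$ is zero or has a positive leading coefficient. So
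there is $t_1$ such that, for all integers $t_0\ge t_1$, all the vectors
$x^{[e]}(t_0)$ and $x'^{[e]}(t_0)$ lie in $\Co$, and
$$
x'^{[d]}(t_0)\notin\Ph\,x^{[d]}(t_0).
$$
Fix such a $t_0$. For $n\ge1$, put $x_e=n^ex^{[e]}(t_0)$ and
$x'_e=n^ex'^{[e]}(t_0)$. Then
$$
x(t_0+pn)=\sum_ep^ex_e,\qquad x'(t_0+pn)=\sum_ep^ex'_e,\qquad
x_e=x'_e\quad(e>d).
$$
Let $V_n$ be the left side of \eqref{eq:descent}; it does not depend on $p$.
By Theorem~\ref{th:lines}, $V_n\ne0$ for all $n$ beyond some $n_0$. By the
formulae in the proof of Lemma~\ref{lem:lucas}, its numerator is
$\exp(O(n^d))$, so it has $O(n^d)$ prime factors. There is a constant $C$
such that the $x_e,x'_e$ with $e\le d$ are digits whenever $p>Cn^d$. By
Proposition~\ref{prop:descent}, for each $n>n_0$ only $O(n^d)$ primes
$p>Cn^d$ satisfy $t_0+pn\in\mathscr E$.

Put $\eta=1/(d+2)$ and let $M\to\infty$. If $t=t_0+pn\le M$ with
$p>M^{1-\eta}$, then $n<M^\eta$ and $p>Cn^d$. So the number of
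$t\in\mathscr E\cap[M/2,M]$ for which $t-t_0$ has a prime factor greater
than $M^{1-\eta}$ is
\begin{equation}\label{eq:count}
O\big(n_0M/\log M+M^{\eta(d+1)}\big)=o(M).
\end{equation}

We now use the theorem of Matom\"aki and Radziwi\l\l\ \cite[Theorem~1]{mr}.
Given $\delta>0$, for all large $L$ and all $M$ large enough, the following
holds for every multiplicative $f:\N\to[-1,1]$: the mean of $f$ on $[t,t+L]$
is within $\delta$ of its mean on $[M/2,M]$, for all but $\delta M$ integers
$t\in[M/2,M]$. Take for $f$ the indicator function of the integers without
prime factors greater than $M^{1-\eta}$. Its mean on $[M/2,M]$ tends to
$1+\log(1-\eta)<1$. If $\delta$ is small, all but $\delta M+O(1)$ of the
$t\in[M/2,M]$ are therefore such that $t-t_0$ has a prime factor greater
than $M^{1-\eta}$ for some $t_0\in[t_1,t_1+L]$. Summing \eqref{eq:count}
over these $t_0$, we get
$$
\#(\mathscr E\cap[M/2,M])\le\delta M+o(M).
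$$
So $\mathscr E$ has density zero, contrary to (a).

For several variables, apply this result to the half-lines $t+n\xi$, where
$t$ is an integer point of the translated cone and $\xi$ is an integer point
of the cone. For each pair $(t,\xi)$ there is $\rho\in\Ph$ such that the
derivative of $x'-\rho x$ at $t$ in the direction $\xi$ vanishes. These
pairs are Zariski dense and $\Ph$ is finite, so one $\rho$ serves for all of
them. Thus $x'-\rho x$ is a constant $m$. The rational function
$\Lambda(\rho x,\rho x+m)$ vanishes on a Zariski dense set, hence
identically.
\end{proof}

\section{Postlude: what is left to do?}\label{sec:post}

Theorem~\ref{th:main} gives a generating set for all polynomial families of
relations: Thomae's group, together with the translations $x\mapsto x+m$ on
the hypersurfaces $\Lambda(x,x+m)=0$. It does not settle the problem of
\cite{kr} for isolated pairs, nor for families parametrised by a Pell
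equation. The descent of Section~\ref{sec:main} needs parameters whose
digits in a large prime base are small, and such pairs need not have any.

We also do not know whether finitely many shifts $m$ suffice. This is a
question about polynomial curves on the explicit hypersurfaces above.

Finally, the analogous problem for the integrals attached to $\zeta(3)$ is
raised in \cite[Section~3]{kr}. Those integrals are again linear forms in
two numbers, so the plan followed here makes sense for them. We have not
carried it out.

\def\refname{Bibliography}
\end{document}
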